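# Holonomicity of overconvergent log-isocrystals by comparing lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caro proved that the direct image of an overconvergent log-isocrystal, under the map forgetting the log structure, is a holonomic arithmetic $\mathcal D$-module. He also computed its de Rham complex, and identified the module when the isocrystal has no poles. We give a short proof of all these statements. The analytic part reduces to checking that two systems of lattices in one vector space have the same bounded sets. The method also proves the comparison conjectured by Caro, with no hypothesis on differences of exponents.

## 1. Statements

Let $\mathcal V$ be a complete discrete valuation ring of characteristic $(0,p)$, with perfect residue field and fraction field $K$. Let $\mathfrak X$ be a smooth separated formal $\mathcal V$-scheme of relative dimension $d$. Let $Z$ be a relative strict normal crossing divisor, and $T$ any divisor of the special fibre. Let $u:\mathfrak X^\#=(\mathfrak X,Z)\to\mathfrak X$ be the canonical map. Put
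$$\mathcal O=\mathcal O_{\mathfrak X}({}^\dagger T)_{\mathbb Q},\qquad \mathcal D^\dagger=\mathcal D^\dagger_{\mathfrak X}({}^\dagger T)_{\mathbb Q},\qquad \mathcal D^\dagger_\#=\mathcal D^\dagger_{\mathfrak X^\#}({}^\dagger T)_{\mathbb Q}.$$
Write $\mathcal D$ and $\mathcal D_\#$ for the ordinary and logarithmic operators of finite order with coefficients in $\mathcal O$. Write $\Omega^\bullet$ and $\Omega^\bullet_\#$ for the corresponding forms; their top terms are $\omega$ and $\omega_\#=\omega(Z)$. Unmarked tensor products are over $\mathcal O$. As in [Ca, §5], set
$$\mathbb D\mathcal M=R\mathcal Hom_{\mathcal D^\dagger}(\mathcal M,\mathcal D^\dagger)\otimes\omega^{-1}[d],\qquad \mathbb D_\#\mathcal F=R\mathcal Hom_{\mathcal D_\#^\dagger}(\mathcal F,\mathcal D_\#^\dagger)\otimes\omega_\#^{-1}[d],$$
$$u_+\mathcal F=\mathcal D^\dagger(Z)\otimes^L_{\mathcal D^\dagger_\#}\mathcal F,\qquad u_!=\mathbb D\,u_+\,\mathbb D_\#,$$
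where $\mathcal D^\dagger(Z)=\mathcal D^\dagger\otimes\mathcal O(Z)$. A coherent $\mathcal D^\dagger$-module $\mathcal M$ is *holonomic* if $\mathbb D\mathcal M$ is concentrated in degree $0$.

By a *log-isocrystal* we mean a $\mathcal D_\#$-module $\mathcal E$, locally projective of finite type over $\mathcal O$, whose connection is convergent on $\mathfrak X\setminus(Z\cup T)$. This means that, locally on that open set, $\|\partial^ke/k!\|\,\eta^{|k|}\to0$ for every section $e$ and every $0<\eta<1$. An *isocrystal* is such an object for $Z=\emptyset$.

This includes every coherent $\mathcal D^\dagger_\#$-module that is locally projective of finite type over $\mathcal O$, and every object of [Ca, Définition 4.16]. Indeed, on a smooth formal scheme with no log structure and no divisor, the $\mathcal O$-coherent $\mathcal D^\dagger$-modules are the convergent isocrystals [Be1, 4.1.4].

**Theorem 1 (Caro).** *Let $\mathcal E$ be a log-isocrystal.*

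1. *The connection extends uniquely to a $\mathcal D^\dagger_\#$-module structure, for which $\mathcal E$ is a perfect complex.*
2. *The complexes $u_+\mathcal E$ and $u_!\mathcal E$ are concentrated in degree $0$ and holonomic. Canonically,*
$$u_+\mathcal E\simeq u_!(\mathcal E(Z))\simeq\mathcal D^\dagger\otimes_{\mathcal D^\dagger_\#}\mathcal E(Z).$$
3. *There is a canonical isomorphism $\Omega^\bullet_\#\otimes\mathcal E\simeq\Omega^\bullet\otimes u_+\mathcal E$ in the derived category of sheaves of $K$-vector spaces.*
4. *If $\mathcal E$ comes from an isocrystal, the canonical map*
$$\rho:u_+\mathcal E\longrightarrow\mathcal E({}^\dagger Z):=\mathcal O_{\mathfrak X}({}^\dagger T\cup Z)_{\mathbb Q}\otimes\mathcal E$$
*is an isomorphism. In particular $\mathcal E({}^\dagger Z)$ is holonomic.*

### Previous proofs

Parts 2–4 are Theorems 5.25, 6.3 and 6.11 of [Ca]. The proof there adapts the complex theory of [EV], [Cal] and [CN]. It uses:

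- logarithmic PD-stratifications and a long associativity theorem for tensor products;
- flatness of the change of level, and faithful flatness of restriction to $\mathfrak X\setminus T$;
- a rigid-analytic estimate of Kedlaya [Ke, 6.3.4], and the construction of stable lattices;
- finiteness of homological dimension;
- for part 4, Berthelot's presentation of $\mathcal O_{\mathfrak X}({}^\dagger Z)_{\mathbb Q}$ [Be0] and his coherence theorem for arbitrary divisors [Be2], which rests on de Jong's alterations.

I know of no shorter proof in the literature. Caro and Tsuzuki [CT] build on [Ca]. Using a comparison theorem in relative rigid cohomology, they show for $T=\emptyset$ that $\rho$ is an isomorphism if no exponent is a positive integer and neither the exponents nor their differences are $p$-adic Liouville numbers. This had been conjectured in [Ca, 6.15]. The recent work [Li] follows their method.

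### What is new

The proof below uses none of the listed tools. We view $\mathcal D^\dagger\otimes_{\mathcal D}-$ as completion along a system of lattices. Parts 1 and 4 then become comparisons of two such systems, and one elementary inclusion, (3.1), handles both $Z$ and $T$. Transposition of operators replaces the associativity theorem. We keep the classical Koszul argument of [EV, Cal, CN].

Besides the definitions, the inputs are standard algebra (Artin–Rees and Koszul complexes) and the formal biduality of perfect complexes [Vi]. We prove finite presentation directly. Berthelot's theorem that $\mathcal D^\dagger$ is a coherent sheaf of rings [Be1, §4.3] serves only to identify this with coherence.

Theorem 1 is proved in §§2–5. Section 6, which is not needed for it, proves the following extension of part 4. I have not found it in the literature.

**Theorem 2.** *Let $\mathcal E$ be a log-isocrystal. Suppose that, locally, the residue along each component of $Z$ is killed by a polynomial $\prod(x-\alpha)$ whose roots satisfy*
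$$\alpha\in\mathbb Z_p\setminus\{1,2,3,\dots\},\qquad v_p(n-\alpha)=o(n)\quad(n\to+\infty).$$
*Then $\rho$ is an isomorphism.*

The growth condition holds for every non-Liouville $\alpha$. Nothing is assumed about differences of exponents, and $T$ is arbitrary.

## 2. The rings

Call an affine open $\operatorname{Spf}A\subset\mathfrak X$ *small* if:

- it has coordinates $t_1,\dots,t_d$ such that $Z$ is defined by $t=t_1\cdots t_s$;
- $T$ is defined by the reduction of some $f\in A$;
- the module under study is a direct summand of a finite free $\mathcal O$-module.

Small opens form a basis. We check exactness and bijectivity on sections over them, and then sheafify. Write $B,D,D_\#,E,\dots$ for the sections of $\mathcal O,\mathcal D,\mathcal D_\#,\mathcal E,\dots$.

Put $\delta_i=t_i\partial_i$ for $i\le s$, and $\delta_i=\partial_i$ for $i>s$. For $k\in\mathbb N^d$ put
$$\partial^{[k]}=\frac{\partial^k}{k!},\qquad \delta^{[k]}=t_1^{k_1}\cdots t_s^{k_s}\,\partial^{[k]}=\prod_{i\le s}\binom{\delta_i}{k_i}\prod_{i>s}\frac{\delta_i^{k_i}}{k_i!}.$$
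Set $r_m=p^{m+1}$ and $c_{m,k}=\prod_i\lfloor k_i/p^m\rfloor!$, so that
$$|k|/p^{m+1}-d\ \le\ v_p(c_{m,k})\ \le\ |k|/p^m.\tag{2.1}$$

A hat denotes $p$-adic completion. The definitions of Berthelot and Montagnon ([Be1, §§2 and 4], [Mo]) use three increasing sequences of $p$-torsion-free rings:
$$B_m=A[p/f^{r_m}]^\wedge,\qquad D_m=\bigoplus_kB_m\,c_{m,k}\partial^{[k]},\qquad D_{\#,m}=\bigoplus_kB_m\,c_{m,k}\delta^{[k]}.$$
Here $B_m$ is a subring of $C=A[1/ft]^\wedge$, stable under the $\partial_i$. The unions of these sequences, with $p$ inverted, are $B$, $D$ and $D_\#$. By definition,
$$D^\dagger=\varinjlim\widehat D_m[1/p],\qquad D_\#^\dagger=\varinjlim\widehat D_{\#,m}[1/p].$$

We need two standard observations.

*The rings $B_m$, $D_m$ and $D_{\#,m}$ are noetherian on both sides.* The first is the completion of a noetherian ring. For the order filtration, the other two have the commutative graded ring $\bigoplus_k B_m(c_{m,k}/k!)\xi^k$. By Legendre's formula for $v_p(k!)$, this ring is generated over $B_m$ by the $\xi_i^{p^j}/(p^j)!$ with $j\le m$.

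*The ring $B$ is flat over $K[t_1,\dots,t_d]$.* Indeed, $A$ is flat over $\mathcal V[t_1,\dots,t_d]$, and $B_m[1/p]$ is flat over $A[1/pf]$ by flatness of completion.

## 3. Comparing lattices

A *gauge* on a $\mathbb Q_p$-vector space $V$ is an increasing sequence of $\mathbb Z_p$-submodules $V_m$ with $\bigcup V_m[1/p]=V$. A subset is *bounded* if it lies in some $p^{-c}V_m$. The *completion* of $V$ is
$$V^\dagger=\varinjlim\widehat V_m[1/p].$$
Two gauges with the same bounded sets have the same completion: the inclusions $V_m\subset p^{-c}V'_n$, and those in the other direction, induce inverse maps. This is bornological completion, which is used for Monsky–Washnitzer algebras in [CCMT].

**Lemma 3.** *Let $R$ be a $\mathbb Q_p$-algebra gauged by subrings $R_m$ that are noetherian on both sides. Then $R^\dagger$ is flat over $R$ on both sides. If an $R$-module $M$ is generated by a finite set $S$, then $R^\dagger\otimes_RM$ is the completion of $M$ for the gauge $R_mS$.*

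*Proof.* By Artin–Rees for the central element $p$, the ring $\widehat R_m$ is flat over $R_m$, and $\widehat R_m\otimes_{R_m}N=\widehat N$ for every finitely generated $N$ (see [Be1, §3.2]). Take $N=R_mS$, invert $p$, and pass to the direct limit. ∎

We consider families $(x_k)$ whose indices have a size $|k|\in\mathbb N$. Call such a family *slow* if $\{p^{\lfloor\varepsilon|k|\rfloor}x_k\}$ is bounded for every $\varepsilon>0$. The following rules are immediate from the definitions and (2.1).

- **(G1)** In the setting of Lemma 3, if $(P_j)$ is slow in $R$ and $(x_k)$ is slow in $M$, then $(P_jx_k)$ is slow for the size $|j|+|k|$.
- **(G2)** If each $y_n$ is a $\mathbb Z_p$-linear combination of members of size $O(|n|+1)$ of a slow family, then $(y_n)$ is slow.
- **(G3)** The family $(\partial^{[k]})$ is slow in $D$. If $(x_k)_{k\in\mathbb N^d}$ is slow, then $\{c_{m,k}x_k\}_k$ is bounded for each $m$.
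- **(G4)** The family $(f^{-n})$ is slow in $B$, because $f^{-n}\in p^{-\lceil n/r_m\rceil}B_m$ for every $m$.

Fix a finite set $S$ generating $E$ over $B$, and give $E$ the gauge $B_mS$. Its bounded sets do not depend on $S$. Give $E_C=C[1/p]\otimes_BE$ the constant gauge $CS$. The convergence hypothesis says that $(\partial^{[k]}e)_k$ is slow in $E_C$ for every $e$.

The next lemma is an algebraic form of the three-circles inequality.

**Lemma 4.** *Let $(x_k)$ be a family in $E$ that is slow in $E_C$. Suppose that $x_k\in p^{-a(|k|+1)}B_mS$ for some fixed $a,m\in\mathbb N$. Then $(x_k)$ is slow in $E$.*

*Proof.* Since $E$ is a direct summand of a finite free module, we may take coordinates and assume $E=B$ and $S=\{1\}$. We claim that, for $N,j\in\mathbb N$,
$$p^{-N}B_m\cap C\ \subset\ f^{-r_mN}B_m\ \subset\ p^{-\lceil N/p^j\rceil}B_{m+j}.\tag{3.1}$$
The second inclusion follows from the formula in (G4).

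For the first, $B_m=A+(p/f^{r_m})B_m$ gives $f^{r_mN}B_m\subset A+p^NB_m$ by induction. So if $g\in p^{-N}B_m\cap C$, then
$$f^{r_mN}g\in(p^{-N}A\cap C)+B_m.$$
But $p^{-N}A\cap C=A$, because $ft$ is not a zero divisor in $A/p^N$. This proves (3.1).

Given $\varepsilon>0$, choose $c\in\mathbb N$ such that all the $g_k=p^{\lfloor\varepsilon|k|\rfloor+c}x_k$ lie in $C$. Choose $j$ with $a/p^j\le\varepsilon$. Applying (3.1) to $g_k$ with $N=a(|k|+1)$ shows that $\{p^{\lfloor2\varepsilon|k|\rfloor}x_k\}$ is bounded in $B$. ∎

**Proposition 5.** *Let $\mathcal E$ be a log-isocrystal. For $e\in S$, the family $(\delta^{[k]}e)_k$ is slow in $E$. The map $\mathcal E\to\mathcal D^\dagger_\#\otimes_{\mathcal D_\#}\mathcal E$ is an isomorphism.*

*Proof.* Choose $a,m\in\mathbb N$ with $\delta_iS\subset p^{-a}B_mS$ for all $i$. By the Leibniz rule, $\delta_i(B_mS)\subset p^{-a}B_mS$. The operator $k!\,\delta^{[k]}$ is a product of $|k|$ operators $\delta_i-j$ with $j\in\mathbb Z$, and $v_p(k!)\le|k|$. Hence
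$$\delta^{[k]}e\in p^{-(a+1)|k|}B_mS.$$
This family is slow in $E_C$ by hypothesis, so it is slow in $E$ by Lemma 4.

Now $D_{\#,m}S$ is spanned over $B_m$ by the $c_{m,k}\delta^{[k]}e$ with $e\in S$. By (G3), it is bounded in $E$ for every $m$. It also contains $B_mS$. So the gauges $B_mS$ and $D_{\#,m}S$ have the same bounded sets.

By Lemma 3, their completions are $B^\dagger\otimes_BE$ and $D^\dagger_\#\otimes_{D_\#}E$. Finally, $B^\dagger=B$ because each $B_m$ is complete. ∎

This gives $\mathcal E$ a $\mathcal D^\dagger_\#$-module structure. It is the only one extending the connection, since the action map of any such structure is a left inverse of the bijection in Proposition 5.

## 4. Holonomicity and the de Rham complex

**Proposition 6.** *Let $\mathcal F$ be a $\mathcal D_\#$-module, locally projective of finite type over $\mathcal O$. Then $\mathcal F$ is perfect over $\mathcal D_\#$. For each $\mathcal R\in\{\mathcal D_\#,\mathcal D,\mathcal D^\dagger_\#,\mathcal D^\dagger\}$, the complex $\mathcal R\otimes^L_{\mathcal D_\#}\mathcal F$ is concentrated in degree $0$, and $R\mathcal Hom_{\mathcal D_\#}(\mathcal F,\mathcal R)$ is concentrated in degree $d$.*

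*Proof.* The finite projective left $R$-module $R\otimes_BF$ has commuting endomorphisms
$$\kappa_i(P\otimes x)=P\delta_i\otimes x-P\otimes\delta_ix\qquad(1\le i\le d).$$
Let $\mathrm{Kos}_R$ be their Koszul complex, placed in degrees $-d,\dots,0$. Then $\mathrm{Kos}_R=R\otimes_{D_\#}\mathrm{Kos}_{D_\#}$. Since $B$ and the $\delta_i$ generate $D_\#$, we have $H^0(\mathrm{Kos}_R)=R\otimes_{D_\#}F$.

It suffices to show that $\mathrm{Kos}_R$ is exact outside degree $0$ and that its $R$-dual is exact outside degree $d$. The case $R=D_\#$ then provides a finite projective resolution of $F$, which computes both derived functors.

For $R=D_\#$ or $D$, filter by order, shifting the filtration by one from each term to the next. The graded module of $R\otimes_BF$ is $F[\xi_1,\dots,\xi_d]$. That of its dual $\operatorname{Hom}_B(F,R)$ is $F^\vee[\xi_1,\dots,\xi_d]$. On both, $\kappa_i$ induces multiplication by the symbol of $\delta_i$. These symbols are
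$$\xi_1,\dots,\xi_d\quad\text{if }R=D_\#,\qquad\quad t_1\xi_1,\dots,t_s\xi_s,\xi_{s+1},\dots,\xi_d\quad\text{if }R=D.$$
Both sequences are regular in $K[t_1,\dots,t_d,\xi_1,\dots,\xi_d]$, and $F$ and $F^\vee$ are flat over $K[t_1,\dots,t_d]$. So the graded complexes have the required exactness. The filtrations are exhaustive and bounded below, so the complexes themselves have it too.

The two dagger cases follow by the flatness in Lemma 3. ∎

Write $I=\mathcal D^\dagger\otimes^L_{\mathcal D^\dagger_\#}-$. By Propositions 5 and 6, $\mathcal E=\mathcal D^\dagger_\#\otimes^L_{\mathcal D_\#}\mathcal E$ is perfect. **This proves part 1.** It also gives
$$I\mathcal E=\mathcal D^\dagger\otimes^L_{\mathcal D_\#}\mathcal E,\qquad R\mathcal Hom_{\mathcal D^\dagger}(I\mathcal E,\mathcal D^\dagger)=R\mathcal Hom_{\mathcal D_\#}(\mathcal E,\mathcal D^\dagger).\tag{4.1}$$
By Proposition 6, the first complex is a finitely presented module in degree $0$, and the second is concentrated in degree $d$. Thus $I\mathcal E$ *is holonomic*. It remains to express $u_+$ and $u_!$ in terms of $I$.

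### Twists

Let $P\mapsto P^*$ be transposition: the anti-automorphism of $D$ that fixes $B$ and sends $\partial_i$ to $-\partial_i$. It preserves $D_m$. For $i\le s$ it sends $\delta_i$ to $-\delta_i-1$, while conjugation by $t^{\pm1}$ sends $\delta_i$ to $\delta_i\mp1$.

For $a\in\mathbb Z$, the polynomial $\binom{\pm x+a}{n}$ is an integer combination of the $\binom xj$ with $j\le n$. So transposition and conjugation by $t^{\pm1}$ preserve $D_{\#,m}$, and extend to $D^\dagger_\#$.

For a left module $\mathcal F$ and a right module $\mathcal N$ over $\mathcal D^\dagger_\#$, the usual twisted structures are given locally by
$$\begin{aligned}P\,(t^{-1}x)&=t^{-1}\,(tPt^{-1})x&&\text{in }\mathcal F(Z),\\ (y\,t^{-1})\,P&=y(t^{-1}Pt)\,t^{-1}&&\text{in }\mathcal N(Z),\\ P\,y&=y\,P^*&&\text{in }\mathcal N\otimes\omega^{-1}=(\mathcal N\otimes\omega_\#^{-1})(Z).\end{aligned}$$
Here $\omega$ is trivialised by $dt_1\wedge\dots\wedge dt_d$. There are canonical maps
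$$\mathcal N(Z)\otimes_{\mathcal D^\dagger_\#}\mathcal F\longrightarrow\mathcal N\otimes_{\mathcal D^\dagger_\#}\mathcal F(Z),\tag{4.2}$$
$$\mathcal D^\dagger\otimes_{\mathcal D^\dagger_\#}(\mathcal N\otimes\omega^{-1})\longrightarrow(\mathcal N\otimes_{\mathcal D^\dagger_\#}\mathcal D^\dagger)\otimes\omega^{-1}.\tag{4.3}$$
The first moves the factor $\mathcal O(Z)$. The second is the linear extension of the map induced by $y\mapsto y\otimes1$. Locally they are
$$yt^{-1}\otimes x\mapsto y\otimes t^{-1}x,\qquad P\otimes y\mapsto y\otimes P^*.$$
The same formulas read backwards define inverses, so both are isomorphisms.

Twists are exact and preserve flatness, so (4.2) and (4.3) hold for derived tensor products. Likewise (4.2) holds over $\mathcal D_\#$.

### Proof of part 2

By (4.2), $u_+\mathcal F=I(\mathcal F(Z))$. Put $\mathcal N=R\mathcal Hom_{\mathcal D^\dagger_\#}(\mathcal E,\mathcal D^\dagger_\#)[d]$. By (4.3) and the perfectness of $\mathcal E$,
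$$u_+\mathbb D_\#\mathcal E\simeq I(\mathcal N\otimes\omega^{-1})\simeq(\mathcal N\otimes^L_{\mathcal D^\dagger_\#}\mathcal D^\dagger)\otimes\omega^{-1}\simeq\mathbb D\,I\mathcal E.$$
Biduality for the perfect complex $I\mathcal E$ gives $u_!\mathcal E\simeq I\mathcal E$.

Since $\mathcal E(Z)$ is also a log-isocrystal, we get $u_+\mathcal E\simeq I(\mathcal E(Z))\simeq u_!(\mathcal E(Z))$. We saw above that $I$ sends every log-isocrystal to a holonomic module in degree $0$. ∎

### Proof of part 3

For $\mathcal F=\mathcal O$ and $\mathcal R=\mathcal D_\#$, the dual Koszul complex in Proposition 6 is $\Omega^\bullet_\#\otimes\mathcal D_\#$. Its top cohomology is $\omega_\#$, locally $D_\#/\sum\delta_iD_\#$. So it is a resolution of $\omega_\#[-d]$ by locally free right modules. Taking $Z=\emptyset$, the complex $\Omega^\bullet\otimes\mathcal D$ resolves $\omega[-d]$ in the same way.

Apply Proposition 5 to the isocrystal $\mathcal O$, and transpose. Together with flatness, this shows that $\omega\to\omega\otimes^L_{\mathcal D}\mathcal D^\dagger$ is an isomorphism. By (4.1) and (4.2),
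$$\begin{aligned}(\Omega^\bullet\otimes u_+\mathcal E)[d]&\simeq\omega\otimes^L_{\mathcal D}\mathcal D^\dagger\otimes^L_{\mathcal D_\#}\mathcal E(Z)\simeq\omega\otimes^L_{\mathcal D_\#}\mathcal E(Z)\\&\simeq\omega_\#\otimes^L_{\mathcal D_\#}\mathcal E\simeq(\Omega_\#^\bullet\otimes\mathcal E)[d].\end{aligned}$$
This proves part 3. ∎

## 5. The map $\rho$

The sheaf $\mathcal E({}^\dagger Z)$ is an isocrystal for the divisor $T\cup Z$. Proposition 5, applied to that divisor, makes it in particular a $\mathcal D^\dagger$-module. The map $\rho$ is
$$u_+\mathcal E=\mathcal D^\dagger\otimes_{\mathcal D_\#}\mathcal E(Z)\longrightarrow\mathcal E({}^\dagger Z),\qquad P\otimes x\mapsto Px.$$

**Proposition 7.** *The map $\rho$ is an isomorphism if the following hold on a basis of small opens.*

(a) *For $i\le s$ and all integers $n\ge1$, the operator $\delta_i-n$ is bijective on $E/t_iE$.*

(b) *For $e\in S$, the family $(t^{-n-1}e)_n$ is slow for the gauge $D_mt^{-1}S$ on $E[1/t]$.*

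*Proof.* We show that the source and target of $\rho$ are the same completion of $E[1/t]$.

*Step 1: (a) implies $D\otimes_{D_\#}E(Z)=E[1/t]$.* In particular, $D_mt^{-1}S$ is a gauge on $E[1/t]$.

Put $F=E(Z)=t^{-1}E$. The left side is the quotient of $\bigoplus_k\partial^k\otimes F$ by the images of the $\kappa_i$. Each $\kappa_i$ involves only the $i$-th variable, so we may take these quotients one at a time. For $i>s$, the quotient just lets $\partial_i$ act on $F$.

For $i\le s$, we must show that $G\to F[1/t_i]$ is bijective, where $G$ is the quotient of $\bigoplus_n\partial_i^n\otimes F$ by the relations
$$\partial_i^{n+1}\otimes t_ix=\partial_i^n\otimes(\delta_i+1)x.$$
Let $G_n$ be the image of the terms of degree at most $n$. Then $G_0\simeq F$, since $t_i$ is injective on $F$. For $n\ge1$, the relations give a surjection $F/t_iF\to G_n/G_{n-1}$. The composite
$$F/t_iF\twoheadrightarrow G_n/G_{n-1}\longrightarrow t_i^{-n}F/t_i^{-n+1}F\simeq F/t_iF$$
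is $t_i^n\partial_i^n=\delta_i(\delta_i-1)\cdots(\delta_i-n+1)$. On $E/t_iE$ this becomes $(\delta_i-1)\cdots(\delta_i-n)$, which is bijective by (a). Hence both arrows are bijective, and $G\simeq F[1/t_i]$.

For $j\ne i$, the injectivity of $t_j$ and the bijectivity conditions modulo $t_j$ survive inverting $t_i$. So we can continue with the next variable.

*Step 2: two gauges.* Give $B[1/t]$ the gauge formed by the noetherian rings $B'_m=B_m[p/(ft)^{r_m}]$. We claim that the gauges $D_mt^{-1}S$ and $B'_mS$ on $E[1/t]$ have the same bounded sets. They are spanned over $B_m$, respectively, by
$$c_{m,k}\,t_1^{-k_1}\cdots t_s^{-k_s}\,\delta^{[k]}(t^{-1}e)\qquad\text{and}\qquad p^jf^{-r_mj}\,t^{-r_mj}e,$$
with $e\in S$, $k\in\mathbb N^d$ and $j\in\mathbb N$.

The family $(t_1^{-k_1}\cdots t_s^{-k_s})$ is slow in $B[1/t]$, as in (G4). The family $(\delta^{[k]}(t^{-1}e))$ is slow in $E(Z)$ by Proposition 5. So, by (G1)–(G3), the first spanning set is bounded for the second gauge.

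By (G4), (b), (G1) and (G2), the family $(f^{-r_mj}t^{-r_mj}e)_j$ is slow for the first gauge. Taking $\varepsilon=1$ shows that the second spanning set is bounded for the first gauge.

*Step 3: their completions.* By Lemma 3 and Step 1, the first completion is $D^\dagger\otimes_{D_\#}E(Z)$. For the second, consider
$$A[p/(ft)^{r_m}]\subset B'_m\subset A[p/(ft)^{r_m}]^\wedge.$$
Modulo $p^N$, the first inclusion is surjective and the composite is bijective. So $\widehat{B'_m}=A[p/(ft)^{r_m}]^\wedge$, and Lemma 3 identifies the second completion with $E({}^\dagger Z)$.

The resulting bijection is $\rho$, since both maps extend $P\otimes x\mapsto Px$ from $D_m$ to $\widehat D_m$ by $p$-adic continuity. ∎

### Proof of part 4

Here $\partial_i$ acts on $E$. So for $i\le s$ the operator $\delta_i$ is zero on $E/t_iE$, and (a) holds.

For $\mathbf n=(n,\dots,n,0,\dots,0)$, with $s$ entries equal to $n$, the Leibniz rule gives
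$$(-1)^{sn}\,t^{-n-1}e=\partial^{[\mathbf n]}(t^{-1})\,e=\sum_{k+l=\mathbf n}(-1)^{|l|}\,\partial^{[k]}\bigl(t^{-1}\partial^{[l]}e\bigr).\tag{5.1}$$
The family $(\partial^{[l]}e)$ is slow in $E$, by Proposition 5 with $Z=\emptyset$. So (b) follows from (G1)–(G3).

This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

For $i\le s$, let $b_i=\prod(x-\alpha)$ be the given polynomial, so that $b_i(\delta_i)E\subset t_iE$. After multiplying by powers of $x$, we may assume that all the $b_i$ have the same degree $h\ge1$. Condition (a) of Proposition 7 holds because $b_i(n)\ne0$ for $n\ge1$.

For (b) we generalise (5.1). Controlling a completed localisation by the roots of a $b$-function is also the idea of [BB], in the setting of coadmissible modules on rigid spaces.

**An identity.** Vandermonde's identity gives
$$\binom{n-\alpha}{n}=\sum_{l=0}^n\binom{n-x}{n-l}\binom{x-\alpha}{l}.$$
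Multiply these identities over the roots of $b_i$, counted with multiplicity. Group the terms according to the smallest of the $h$ summation indices. This yields
$$\gamma_{i,n}:=\prod_\alpha\binom{n-\alpha}{n}=\sum_{l=0}^n\binom{n-x}{n-l}\,Q_{i,n,l}(x).$$
Each $Q_{i,n,l}$ has degree at most $hn$, maps $\mathbb Z_p$ into $\mathbb Z_p$, and is divisible by $b_i(x)b_i(x-1)\cdots b_i(x-l+1)$. By Newton interpolation, it is a $\mathbb Z_p$-combination of the $\binom xj$ with $j\le hn$.

Substitute $x=\delta_i$, multiply over $i\le s$, and use the operator identity
$$t_i^{-n-1}\binom{n-\delta_i}{n-l}=(-1)^{n-l}\,\partial_i^{[n-l]}\,t_i^{-l-1}.$$
With $\gamma_n=\prod_i\gamma_{i,n}$, we obtain for $e\in S$
$$\gamma_n\,t^{-n-1}e=\sum_{0\le l\le\mathbf n}\pm\,\partial^{[\mathbf n-l]}\bigl(t^{-1}y_{n,l}\bigr),\qquad y_{n,l}=\Bigl(\prod_{i\le s}t_i^{-l_i}Q_{i,n,l_i}(\delta_i)\Bigr)e.\tag{6.1}$$

**The $y_{n,l}$ lie in $E$ and form a slow family for the size $n$.** They are $C$-linear combinations of the $\delta^{[k]}e$ with $|k|\le shn$, so they are slow in $E_C$. By Lemma 4, it remains to bound them exponentially at one level $m$.

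Put $L_i=t_i^{-1}b_i(\delta_i)$, which preserves $E$. For $g\in B_m$ and $e\in S$,
$$L_i(ge)=g\,L_ie+\sum_{j=1}^h(\partial_i\delta_i^{j-1}g)\,\frac{b_i^{(j)}(\delta_i)}{j!}\,e.$$
The coefficients $\partial_i\delta_i^{j-1}g$ lie in $B_m$. Hence, for suitable $a$ and $m$, all the $L_i$ and $\delta_i$ map $B_mS$ into $p^{-a}B_mS$.

We have $L_i^l=t_i^{-l}b_i(\delta_i)b_i(\delta_i-1)\cdots b_i(\delta_i-l+1)$ and $(hn)!\,Q_{i,n,l}\in\mathbb Z_p[x]$. Division by a monic polynomial therefore gives
$$(hn)!\,t_i^{-l}Q_{i,n,l}(\delta_i)=L_i^l\,W(\delta_i),\qquad W\in\mathbb Z_p[x],\quad\deg W\le hn.$$
So $y_{n,l}\in p^{-a'n}B_mS$ for a constant $a'$, and Lemma 4 applies.

**The constants $\gamma_n^{-1}$ are slow.** For $n\ge1$, partial fractions give
$$\binom{n-\alpha}{n}^{-1}=\sum_{j=1}^n(-1)^{j-1}\,n\binom{n-1}{j-1}\frac1{j-\alpha}.$$
Thus $v_p\binom{n-\alpha}{n}\le\max_{1\le j\le n}v_p(j-\alpha)=o(n)$.

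Condition (b) now follows from (6.1) and (G1)–(G3). Proposition 7 proves Theorem 2. ∎

## References

- **[Be0]** P. Berthelot, *Cohomologie rigide et théorie des $\mathcal D$-modules*, in *$p$-adic analysis (Trento, 1989)*, Lecture Notes in Math. 1454 (1990).
- **[Be1]** P. Berthelot, *$\mathcal D$-modules arithmétiques I. Opérateurs différentiels de niveau fini*, Ann. Sci. École Norm. Sup. 29 (1996).
- **[Be2]** P. Berthelot, *Cohérence différentielle des algèbres de fonctions surconvergentes*, C. R. Acad. Sci. Paris 323 (1996).
- **[BB]** T. Bitoun and A. Bode, *Extending meromorphic connections to coadmissible D-cap-modules*, arXiv:1812.05000.
- **[Cal]** F. J. Calderón-Moreno, *Logarithmic differential operators and logarithmic de Rham complexes relative to a free divisor*, Ann. Sci. École Norm. Sup. 32 (1999).
- **[CN]** F. J. Calderón-Moreno and L. Narváez-Macarro, *Dualité et comparaison sur les complexes de de Rham logarithmiques par rapport aux diviseurs libres*, arXiv:math/0411045.
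- **[Ca]** D. Caro, *Log-isocristaux surconvergents et holonomie*, Compositio Math. 145 (2009); arXiv:math/0603587. Numbering follows the arXiv text.
- **[CT]** D. Caro and N. Tsuzuki, *Overholonomicity of overconvergent $F$-isocrystals over smooth varieties*, Ann. of Math. 176 (2012); arXiv:0803.2105.
- **[CCMT]** G. Cortiñas, J. Cuntz, R. Meyer and G. Tamme, *Nonarchimedean bornologies, cyclic homology and rigid cohomology*, Doc. Math. 23 (2018).
- **[EV]** H. Esnault and E. Viehweg, *Logarithmic de Rham complexes and vanishing theorems*, Invent. Math. 86 (1986), Appendix A.
- **[Ke]** K. S. Kedlaya, *Semistable reduction for overconvergent $F$-isocrystals, I*, Compositio Math. 143 (2007).
- **[Li]** Y. Liu, *Overholonomicity of overconvergent $F$-isocrystals over Laurent series fields*, arXiv:2611.08193.
- **[Mo]** C. Montagnon, *Généralisation de la théorie arithmétique des $\mathcal D$-modules à la géométrie logarithmique*, thesis, Université de Rennes 1 (2002).
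- **[Vi]** A. Virrion, *Dualité locale et holonomie pour les $\mathcal D$-modules arithmétiques*, Bull. Soc. Math. France 128 (2000).
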